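\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Recovering the Power-Law Time Distribution of Large Earthquakes without Declustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent $\mu$ of the distribution of times between main shocks has been inferred from the Diffusion Entropy of a catalog, but models with Poisson main shocks produce the same entropy growth. We introduce a statistic of seismic lulls that determines $\mu$ from the occurrence times alone, without identifying the main shocks. We prove that, suitably tuned, it converges to the true exponent for every $\mu>1$, every Omori exponent $p>1$ and every distribution of cluster sizes with finite mean, and that it diverges for exponential waiting times. For $\mu\ge2$ and $p<2$ its error after $n$ main shocks is of order $n^{-r/(\mu-1+2r)}$, where $r=\min\{\rho,\,p-1,\,(\mu+p-3)/2\}$ and $\rho$ is the exponent of the corrections to the power law. We also prove that no method has a smaller order of error on the class of possibly correlated models that we treat.
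\end{abstract}
\maketitle

Whether large earthquakes occur at random in time is a basic question of seismology. It is difficult because a catalog does not say which events are main shocks. In the Generalized Poisson (GP) model \cite{shlien,gardner} and in the Epidemic-Type Aftershock Sequence (ETAS) model \cite{ogata}, clusters start at the times of a Poisson process, and the aftershock rate decays as $t^{-p}$ according to Omori's law \cite{utsu}. Mega {\it et al.} \cite{mega} proposed instead the Long-Range (LR) model, in which the times between clusters are independent, with density $\psi(\tau)\propto\tau^{-\mu}$. Their evidence was the Diffusion Entropy (DE), the Shannon entropy of the number of events in a window of length $t$. In California it grows as $\delta\ln t$ with $\delta=0.94$, and the relation $\delta=1/(\mu-1)$ gives $\mu=2.06$.

The passage from $\delta$ to $\mu$ is not unique. Helmstetter and Sornette \cite{hs} obtained $\delta=0.94$ from the ETAS model. In their reply \cite{reply}, the authors of Ref.~\cite{mega} pointed out that the DE follows the heavier of two tails, that of the waiting times and that of the cluster sizes. Scafetta and West \cite{sw} reproduced the data with exponential but correlated waiting times. Even within the LR model, $\delta=0.94$ is also compatible with $\mu=1.94$, and $\delta=1/2$ with every $\mu>3$ \cite{mega}. Later work fits renewal main shocks by likelihood, which requires a model of the triggering mechanism \cite{wheatley,stindl}. A sharp theory exists when the main shocks are known. For $n$ independent waiting times with
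\begin{equation}
P(\tau>t)=c\,t^{-a}\,[1+O(t^{-\rho})],\qquad a\equiv\mu-1,
\label{hall}
\end{equation}
the best attainable error on $\mu$ is of order $n^{-\rho/(a+2\rho)}$ \cite{hall}. To our knowledge, no method has been proved to recover $\mu$ when the main shocks are hidden in clusters of unknown law.

In this letter we give such a method and find its exact worst-case order of error. It uses the {\it lulls} of the catalog. Aftershocks only add events, so they cannot create a lull, and they are too few to erase a long one. We first define the method and bound its error. We then apply it to the LR, GP and ETAS models. Finally we construct pairs of artificial sequences which show that the bound cannot be improved. All results are analytical.

Let the main shocks occur at times $0=t_0\le t_1\le\dots$, with ties allowed, and let $\tau_i=t_i-t_{i-1}$. As in Ref.~\cite{reply}, a main shock marks the start of a cluster. We observe only the times of all events in $(0,T)$. Let $\nu$ be the first index with $t_\nu\ge T$, and let $n=\langle\nu\rangle<\infty$. Let $K(t)$ be the number of $i\le\nu$ with $\tau_i>t$, and $A_i$ the number of aftershocks inside the gap $(t_{i-1},t_i)$. We fix constants $B\ge1$, $\rho>0$ and $0<\beta<\min(1,a)$, and assume that for all $i$ and all $t\ge1$
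\begin{align}
&P(\tau_i>t\mid\tau_1,\dots,\tau_{i-1})\le Bt^{-a},\label{H1}\\
&\langle A_i\mid\tau_i=t\rangle\le Bt^{\beta},\label{H2}\\
&\big\langle|K(t)-\Lambda t^{-a}|\big\rangle\le B\big[nt^{-a-\rho}+\sqrt{nt^{-a}}+1\big].\label{H3}
\end{align}
Here $\Lambda$ is some random variable, the same for all $t$, with $P(\Lambda\le\epsilon n)\le B\epsilon$ for every $\epsilon>0$.

Equation (\ref{H1}) limits the influence of the past on the chance of a long wait. Equation (\ref{H2}) is the only consequence of Omori's law that we use. Equation (\ref{H3}) says that the waiting times, if we could see them, would follow the power law up to the correction in Eq.~(\ref{hall}) and counting noise. We assume neither stationarity nor independence, and the clusters may depend on each other and on the main shocks. Below, $C$ denotes constants that depend only on the fixed parameters.

To define the method, let $N(I)$ be the number of events in an open interval $I\subset(0,T)$, counted with multiplicity. We reward $I$ for its length, charge a time $\ell$ for each event in it, and charge a time $w$ for using it at all. The best total score is
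\begin{equation}
V(w)=\max\sum_{I}\big[\,|I|-\ell N(I)-w\,\big],
\label{V}
\end{equation}
where the maximum is over finite, possibly empty, families of disjoint intervals. One pass through the catalog computes it. If the events cut $(0,T)$ into lengths $g_1,g_2,\dots$, start from $Y_0=-\infty$, $Z_0=0$ and set
\begin{align*}
Y_k&=g_k+\max(Y_{k-1}-\ell,\;Z_{k-1}-w),\\
Z_k&=\max(Z_{k-1},Y_k).
\end{align*}
The last $Z_k$ equals $V(w)$. Given a time scale $u$, we use the same $\ell$ at three values of $w$ and put
\begin{equation}
\hat\mu=2+\log_2\frac{V(u)-V(2u)}{V(2u)-V(4u)},
\label{est}
\end{equation}
with $\hat\mu=\infty$ if the denominator vanishes. Maximum-scoring segments are a standard tool of sequence analysis \cite{segments}. Long atypical stretches were used to study heavy tails in Ref.~\cite{strange}, and ratios of counts at two thresholds in Ref.~\cite{ck}. What is new here is the control of Eq.~(\ref{V}) in the presence of unknown aftershocks.

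Our first result is the following. {\it Choose $x\ge0$ with $1-a<x<1-\beta$, and set}
\begin{equation}
r=\min\{\rho,\;1-\beta-x,\;x+a-1\},\qquad \ell=\ell_0u^{x},
\label{tune}
\end{equation}
{\it with a constant $\ell_0\ge2+8B/r$. If $u\to\infty$ and $nu^{-a}\to\infty$, then}
\begin{equation}
\hat\mu-\mu=O(\eta),\qquad \eta=u^{-r}+(nu^{-a})^{-1/2},
\label{main}
\end{equation}
{\it in probability, uniformly over all models obeying Eqs.~(\ref{H1})--(\ref{H3}).}

To prove it we compare $V$ with a quantity that requires knowledge of the main shocks,
\[
V^{[m]}(w)=\sum_{i\le\nu}(\tau_i'-w)_+ .
\]
Here $z_+=\max(z,0)$, and $\tau_i'=\tau_i$ except that the last gap is cut at $T$. Fix an integer $q$ and $w\in\{u,2u,4u\}$. Whenever $\nu\le q$,
\begin{equation}
-\ell\sum_{i\le q}A_i\,{\bf 1}_{\tau_i>w}\;\le\;V(w)-V^{[m]}(w)\;\le\;R,
\label{sandwich}
\end{equation}
where
\begin{equation}
R=\max\sum_{[i,j]}\Big[\sum_{k=i}^{j}y_k-\ell(j-i)-w\Big]_+ .
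\label{R}
\end{equation}
In Eq.~(\ref{R}) $y_k=\min(\tau_k,w)$, and the maximum is over families of disjoint blocks $[i,j]$ of consecutive indices in $\{1,\dots,q\}$.

The left inequality follows by using in Eq.~(\ref{V}) the gaps with $\tau_i'>w$. For the right one, delete all aftershocks, which can only raise $V$. If two neighboring intervals meet the same gap, joining them raises the score. Extending an interval to the ends of its first and last gaps does not lower it. We may therefore assume that the intervals correspond to disjoint blocks, with scores $\sum_{k=i}^j\tau_k'-\ell(j-i)-w$. The inequality $\tau_k'\le(\tau_k'-w)_++y_k$ then gives Eq.~(\ref{sandwich}).

The left side of Eq.~(\ref{sandwich}) is the score lost to aftershocks. By Eqs.~(\ref{H1}) and (\ref{H2}), and since $\beta<a$, its mean absolute value is at most
\begin{equation}
C\ell q\,u^{\beta-a}\le Cq\,u^{1-a-r}.
\label{loss}
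\end{equation}
The term $R$ is the score gained by joining distinct gaps, and we now show that it obeys the same bound.

Since $R$ is nondecreasing in each $\tau_k$, Eq.~(\ref{H1}) allows us to replace $\tau_q,\tau_{q-1},\dots$, one at a time, by independent variables with $P(\tau>t)=\min(1,Bt^{-a})$. This can only increase $\langle R\rangle$. Equation (\ref{tune}) gives $1-x+r\le a$ and $1-x+r<2$. Integrating the bound $P(\tau>t)\le Bt^{x-1-r}$ for $t\ge1$, we find
\begin{equation}
\langle y\rangle\le1+\frac{Bw^x}{r}\le\frac{\ell}{2},\qquad
\frac{\langle y^2\rangle}{\ell}\le Cu^{1-r}.
\label{moments}
\end{equation}
Set $\epsilon=r/[4(a+r)]$. We distinguish two kinds of blocks.

Suppose first that a block contains an index $k$ with $\tau_k>\epsilon w$. Because $y_k\le w$, its bracket in Eq.~(\ref{R}) is at most $W_k^-+W_k^+$. These are the maxima of the random walks with steps $y_h-\ell$ that start from zero and run backward from $h=k-1$ and forward from $h=k+1$. Both are independent of $\tau_k$. Kingman's inequality \cite{kingman} states that the maximum of a walk with independent steps of mean $-m<0$ and variance $s^2$ has mean at most $s^2/(2m)$. Hence $\langle W_k^\pm\rangle\le\langle y^2\rangle/\ell$. Disjoint blocks contain different $k$, so the mean total contribution of these blocks is at most
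\[
qB(\epsilon w)^{-a}\,\frac{2\langle y^2\rangle}{\ell}\le Cq\,u^{1-a-r}.
\]

In the remaining blocks, $y_k$ equals $y_k'=y_k{\bf 1}_{\tau_k\le\epsilon w}$. For large $u$ we have $\ell\le w/2$. The bracket of a block ending at $j$ is then at most $W_j'-w/2$, where $W_j'$ is the maximum of the walk with steps $y_h'-\ell$ run backward from $h=j$. Take $\theta=r\ln u/(2\epsilon w)$, so that $e^{\theta y'}\le u^{r/2}$. By Eq.~(\ref{moments}), for large $u$,
\[
\langle e^{\theta y'}\rangle\le1+\theta\langle y\rangle+\tfrac12\theta^2\langle y^2\rangle u^{r/2}\le1+\theta\ell\le e^{\theta\ell}.
\]
The exponential of $\theta$ times the walk is thus a supermartingale, and $P(W_j'>z)\le e^{-\theta z}$. It follows that
\[
\langle(W_j'-w/2)_+\rangle\le\theta^{-1}e^{-\theta w/2}=\theta^{-1}u^{-a-r}\le Cu^{1-a-r}.
\]
Summing over $j\le q$ and adding the first kind of blocks, we obtain
\begin{equation}
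\langle R\rangle\le Cq\,u^{1-a-r}.
\label{gain}
\end{equation}

Now take $M\ge1$ and $q=\lceil Mn\rceil$. The difference $V^{[m]}(w)-V^{[m]}(2w)$ is within $w$ of $\int_w^{2w}K(t)\,dt$. Equations (\ref{H3}), (\ref{sandwich}), (\ref{loss}) and (\ref{gain}) therefore give, for $w=u$ and $w=2u$,
\begin{align*}
&V(w)-V(2w)=\Lambda w^{1-a}\int_1^2z^{-a}dz+E(w),\\
&\big\langle|E(w)|\,{\bf 1}_{\nu\le q}\big\rangle\le CMn\,u^{1-a}\eta .
\end{align*}
By Markov's inequality and the assumption on $\Lambda$, outside an event of probability $C/M$ we have $\nu\le q$, $\Lambda>n/M$ and $|E(w)|\le M^2nu^{1-a}\eta$. The ratio in Eq.~(\ref{est}) is then $2^{a-1}[1+O(M^3\eta)]$. This proves Eq.~(\ref{main}).

The largest value of $r$ in Eq.~(\ref{tune}) is
\begin{equation}
r_*=\min\Big\{\rho,\;1-\beta,\;\frac{a-\beta}{2}\Big\},
\label{rstar}
\end{equation}
and it is reached at $x=1-\beta-r_*$. With $u$ of order $n^{1/(a+2r_*)}$ the error becomes
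\begin{equation}
\hat\mu-\mu=O(n^{-\gamma}),\qquad\gamma=\frac{r_*}{a+2r_*}.
\label{rate}
\end{equation}
When $r_*=\rho$ this is the rate of Ref.~\cite{hall}, so that ignorance of the main shocks costs at most a constant factor.

Let us check that the LR model satisfies the assumptions. Its waiting times are independent and obey Eq.~(\ref{hall}), which gives Eq.~(\ref{H1}). The sum $\sum_{i\le\nu}\min(\tau_i,T)$ lies between $T$ and $2T$, so Wald's identity \cite{gut} yields
\begin{equation}
T\le n\,\langle\min(\tau,T)\rangle\le2T.
\label{wald}
\end{equation}
Thus $n$ is of order $n_T$, where $n_T=T$ for $\mu>2$, $n_T=T/\ln T$ for $\mu=2$, and $n_T=T^{a}$ for $\mu<2$. Markov's inequality gives $P(\nu\le k)\le k\langle\min(\tau,T)\rangle/T\le2k/n$. Wald's second identity bounds the mean square of $K(t)-\nu P(\tau>t)$ by $nP(\tau>t)$. Hence Eq.~(\ref{H3}) holds with $\Lambda=c\nu$.

The clusters of the LR model are identically distributed and independent of the main-shock times. Let $H(s)$ be the mean number of aftershocks in a cluster with delay larger than $s$. All we require is Omori's law as an upper bound,
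\begin{equation}
H(s)\le C(1+s)^{1-p},\qquad p>1.
\label{omori}
\end{equation}
This puts no condition on the cluster size beyond a finite mean. The value $p=1$ used in Ref.~\cite{mega} needs a cutoff to be normalized, and a cutoff on the delays gives Eq.~(\ref{omori}) for every $p$. ETAS cascades with branching ratio $b<1$ and Omori exponent $p$ also qualify. Indeed, a delay larger than $s$ in generation $k$ needs one step larger than $s/k$, so that $H(s)\le C\sum_kkb^k(1+s/k)^{1-p}$, which implies Eq.~(\ref{omori}).

An aftershock of main shock $j<i$, with delay $s$, falls in the $i$th gap only if $s-\tau_i<t_{i-1}-t_j<s$. The distances $t_{i-1}-t_j\ge0$ form a renewal sequence independent of $\tau_i$. By the renewal property and Eq.~(\ref{wald}), the mean number of them in an interval of length $h$ is at most $C(1+h)^{a'}$, with $a'=\min(1,a)$. Therefore
\begin{align}
\langle A_i\mid\tau_i=t\rangle&\le C\int[1+\min(s,t)]^{a'}\,|dH(s)|\nonumber\\
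&\le C\Big[1+\int_0^t(1+s)^{a'-p}\,ds\Big].
\label{beta}
\end{align}
Equation (\ref{H2}) follows with $\beta=a'+1-p$ if this is positive, and with any $\beta>0$ otherwise. In particular,
\begin{equation}
r_*=\min\Big\{\rho,\;p-1,\;\frac{\mu+p-3}{2}\Big\}
\end{equation}
for $\mu\ge2$ and $p<2$, while $r_*=\min\{\rho,(p-1)/2\}$ for $p<\mu<2$. The exponent can thus be recovered for all $\mu>1$ and $p>1$.

The optimal choice of $u$ and $\ell$ depends on the exponents, but convergence does not require knowing them exactly. For $p<2$, fix $0<x<p-1$ and take
\begin{equation}
u=e^{\sqrt{\ln T}},\qquad\ell=u^x .
\label{universal}
\end{equation}
The condition on $\ell_0$ served only to ensure $\langle y\rangle\le\ell/2$, and for $x>0$ this holds at large $u$ because $\langle y\rangle=o(u^x)$. Hence $\hat\mu\to\mu$ in probability for every $\mu>2-x$. For example, if $p\ge1.2$, the single choice $x=0.1$ distinguishes $\mu=2.06$ from $\mu=1.94$ as $T\to\infty$.

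The competing models behave quite differently. Suppose that the main shocks form a stationary process whose waiting times are exponential with mean $1/\lambda$. We allow arbitrary correlations and arbitrary aftershocks, so the GP model, the ETAS model and the model of Ref.~\cite{sw} are all included. If no subinterval of $(0,T)$ longer than $\ell$ is free of main shocks, then $|I|\le\ell[N(I)+1]$ for every $I$, and $V(u)=0$ for $u\ge\ell$. Such a subinterval can be extended to start either at $0$ or at one of the main shocks, whose mean number is $\lambda T$. In each case the next main shock is farther than $\ell$ with probability $e^{-\lambda\ell}$, so
\begin{equation}
P[V(u)>0]\le(1+\lambda T)\,e^{-\lambda\ell}.
\label{null}
\end{equation}
With the choice (\ref{universal}), these models give $\hat\mu=\infty$ with probability tending to one. The lull statistic therefore separates them from the LR model, even when they have the same $\delta$.

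We now turn to artificial sequences and prove our second result, that Eq.~(\ref{rate}) is optimal. {\it Fix $\mu>1$, $\beta$ and $\rho$, and let $B$ be large enough. There is $\kappa>0$ such that, for all large $T$, there are two models obeying Eqs.~(\ref{H1})--(\ref{H3}), with $n$ of order $n_T$ and with exponents $\mu$ and $\mu+\Delta$, where $|\Delta|=\kappa n_T^{-\gamma}$. Any estimate based on the event times is wrong by at least $|\Delta|/2$, with probability at least $1/4$, in one of them.}

Put $r=r_*$, $u=n_T^{1/(a+2r)}$ and $\Delta=\kappa u^{-r}$, with $\kappa$ small. From now on $C$ does not depend on $\kappa$ or $B$. Note that $T^{|\Delta|}\to1$. For $v\ge1$ define
\[
f_0(v)=\frac a4\,v^{-a-1},\qquad f_1(v)=f_0(v)\,(u/v)^{\Delta},
\]
and $d=(f_1-f_0){\bf 1}_{v\le u}$. Since $(u/v)^\Delta-1\le\Delta u^{\Delta}\ln(u/v)$ and $\ln z\le z^r/r$,
\begin{equation}
0\le d(v)\le C\kappa\,v^{-r}f_0(v).
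\label{d}
\end{equation}

The two sequences, labeled $0$ and $1$, are strings of independent cycles delimited by main shocks. A cycle of duration $v$ is either {\it plain}, with no events inside, or {\it split} by further events. Split cycles have the same density $\sigma(v)$, $v\ge1$, and the same internal structure in both sequences. In sequence $1$ the internal events are aftershocks, and plain cycles have density $h_1=f_1-\sigma$. In sequence $0$ the internal events are main shocks, and plain cycles have density $h_0$. The remaining probability, which will be at least $1/2$, goes to plain cycles of duration $1/2$. There is one construction for each term in Eq.~(\ref{rstar}).

If $r=\rho$, we take $\sigma=0$ and $h_0=f_0+d$. This is the type of perturbation used in Ref.~\cite{hall}.

If $r=1-\beta$, which implies $a>1$, the aftershocks fill a gap. We take $\sigma=d$ and $h_0=f_0$, and cut each split cycle into $\lceil v\rceil$ equal parts.

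If $r=(a-\beta)/2$, the aftershocks cut a gap in two. Let $J(v)=\lceil v^{\beta+r}\rceil$. In both sequences, every cycle of duration $v$ ends with $J(v)$ zero waiting times between main shocks. A split cycle has in addition $j$ simultaneous events at its midpoint, with $j$ uniform on $\{1,\dots,J(v/2)\}$. Its two halves contribute $4\sigma(2v)$ to the density of waiting times in sequence $0$, so we take $h_0(v)=f_0(v)-4\sigma(2v)$. We want $h_0=h_1$ on $[1,u]$, that is,
\begin{equation}
\sigma(v)-4\sigma(2v)=f_1(v)-f_0(v),\qquad1\le v\le u.
\label{func}
\end{equation}
For $a\ge1$ a solution is $\sigma(v)=\sum_{k\ge0}4^kd(2^kv)$. By Eq.~(\ref{d}) its $k$th term is at most $C\kappa\,2^{k(1-a-r)}v^{-r}f_0(v)$, so the bounds form a convergent geometric series. For $a<1$ we reverse the sign of $\Delta$, put $\phi(a)=1-2^{1-a}<0$, and use instead
\begin{align*}
f_1(v)&=f_0(v)\,(2u/v)^{\Delta}\,\phi(a+\Delta)/\phi(a),\\
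\sigma(v)&=f_0(v)\,\big[(2u/v)^{\Delta}-1\big]\,{\bf 1}_{v\le2u}/\phi(a).
\end{align*}
Equation (\ref{func}) follows by substitution, and $0\le\sigma\le C|\Delta|f_0\ln(2u/v)$ for $v\le2u$.

In all three constructions, for small $\kappa$ and large $T$, we have $h_0\ge f_0/2$, $h_1\ge0$ and
\begin{align}
&0\le\sigma\le C\kappa\,v^{-r}f_0,\label{sigma}\\
&|h_1-h_0|\le C|\Delta|\,(v/u)^{a/4}f_0\,{\bf 1}_{v>u}.\label{close}
\end{align}
Moreover $f_1/f_0\to1$ uniformly on $[1,T]$.

We verify the assumptions in turn, with $a+\Delta$ in place of $a$ for sequence $1$. Sequence $0$ has no aftershocks. In sequence $1$ a gap of length $v$ is split with probability $\sigma/f_1\le C\kappa v^{-r}$, and then contains at most $2v^{\beta+r}$ aftershocks. This proves Eq.~(\ref{H2}).

For Eq.~(\ref{H1}) we may condition also on the past cycle boundaries. The bound holds for the first waiting time of a cycle, whose density on $v\ge1$ is $f_1$ in sequence $1$ and at most $2f_0$ in sequence $0$. The only other waiting time that can exceed $1$ is the second half of a split cycle, in sequence $0$ of the third construction. Suppose that a cycle has begun with a waiting time $z\ge1$ followed by $k<J(z)$ zeros. It may still be plain, and so the conditional probability that the second half comes next is at most
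\[
\frac{2\sigma(2z)}{J(z)\,h_0(z)}\le C\kappa\,z^{-2r-\beta}=C\kappa\,z^{-a}.
\]
That half has length $z$, so it exceeds $t$ only if $z>t$. This proves Eq.~(\ref{H1}).

For Eq.~(\ref{H3}), note that a cycle contains at most two waiting times longer than $t\ge1$. Their mean number is proportional to $t^{-a-\Delta}$ in sequence $1$. In sequence $0$ it is $t^{-a}/4$, up to a relative correction $O(t^{-\rho})$ that is present only in the first construction. Let $\nu'$ be the number of cycles begun before $T$. Equation (\ref{wald}), applied to cycles, shows that $\langle\nu'\rangle$ is of order $n_T$. The mean number of waiting times per cycle is bounded, because $\beta+r<a$ in the second and third constructions. Hence $\langle\nu'\rangle\le n\le C\langle\nu'\rangle$. The argument given for the LR model, applied to cycles, now yields Eq.~(\ref{H3}) with $\Lambda$ proportional to $\nu'$. The unfinished last cycle changes $K(t)$ by at most $2$.

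It remains to compare the catalogs. By Eq.~(\ref{close}), the relative entropy between the two laws of one cycle is at most
\[
\int\frac{(h_1-h_0)^2}{h_0}\,dv+2\Big(\int|h_1-h_0|\,dv\Big)^2\le C\Delta^2u^{-a},
\]
where the second term accounts for the cycles of duration $1/2$. In both sequences the catalog is the same function of the first $\nu'$ cycles. By Wald's identity, the relative entropy between the two catalogs is at most $Cn_T\Delta^2u^{-a}=C\kappa^2$. For small $\kappa$, Pinsker's inequality \cite{tsybakov} bounds their total variation distance by $1/2$. The two error probabilities of any rule for choosing between the sequences then add up to at least $1/2$. An estimate of $\mu$ provides such a rule, by choosing the nearer exponent, and this completes the proof. Since $u^{|\Delta|}\to1$, one and the same choice of $u$ and $\ell$ attains Eq.~(\ref{rate}) on both sequences.

This limit refers to the class defined by Eqs.~(\ref{H1})--(\ref{H3}). When $r_*=\rho$ it already holds for independent waiting times without aftershocks. The other two constructions use correlations, and we do not exclude a faster rate if the waiting times and clusters are known to be independent, or if magnitudes and epicenters are used. Within the class, convergence can be slow. For $\mu=2.06$, $p=1.2$ and $\rho=1$ we find $\gamma\approx0.10$, compared with $0.33$ for known main shocks. Halving the worst-case error then takes about a thousand times more data.

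In conclusion, the exponent of the time distribution of main shocks can be determined without declustering, which was the aim of Ref.~\cite{mega}. The lull statistic of Eq.~(\ref{est}) does so on both sides of $\mu=2$ and also for $\mu>3$, regardless of whether the cluster sizes have a heavier tail than the waiting times. It separates the LR model from the alternatives that reproduce its Diffusion Entropy, and its order of error, Eq.~(\ref{rate}), is the best possible under our assumptions. We have not analyzed any catalog, so the value $\mu=2.06$ for California is neither confirmed nor refuted here. Equations (\ref{est}) and (\ref{null}) provide a way to test it.

\end{document}
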